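# A Short Proof of Exact Multiplicity for Vortices in the High Kappa $SO(5)$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider symmetric vortices in the large $\kappa$ limit of the $SO(5)$ Ginzburg–Landau model. Alama, Bronsard & Giorgi showed by a global bifurcation argument that a vortex with antiferromagnetic core exists exactly when the chemical potential lies below a threshold, and that it is then unique and minimizes the energy. We give a short, self-contained proof of this theorem. A Wronskian-type quantity formed from two solutions satisfies a Riccati inequality on the whole real line, and therefore vanishes. The comparison uses nothing about the solutions at the origin or at infinity except that they are bounded, so the classification also holds without the hypothesis of finite energy.

## 1 Introduction

At the center of a vortex in a conventional superconductor the material is in its normal state. The high-$T_C$ compounds offer another possibility, since they also have an antiferromagnetic (AF) phase. Zhang [Z] proposed to treat the superconducting order parameter and the Néel vector as parts of one five-component vector. From this $SO(5)$ theory Arovas, Berlinsky, Kallin & Zhang [ABKZ] predicted that AF order should fill the vortex core when the chemical potential is small.

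Alama, Bronsard & Giorgi [ABG] analysed this prediction rigorously. In the limit of large Ginzburg–Landau parameter $\kappa$, a symmetric vortex of degree $d\in\mathbf Z\setminus\{0\}$ has order parameters $\psi=f(r)e^{id\theta}$ and $\vec m=m(r)\vec m_0$, where

$$
\left\{\begin{aligned}
-f''-\frac1r f'+\frac{d^2}{r^2}f&=(1-f^2-m^2)f,\\
-m''-\frac1r m'+gm&=(1-f^2-m^2)m .
\end{aligned}\right. \tag{GL}
$$

The parameter $g>0$ represents the chemical potential. For every $g$ there is a *normal core* solution $(\tilde f,0)$, with $\tilde f$ the classical vortex profile of Chen, Elliott & Qi [CEQ] and Hervé & Hervé [HH]. The main theorem of [ABG] (Theorem 4.5 there) determines all physically relevant solutions. There is a threshold $g^*>0$ such that the normal core solution is the only one for $g\ge g^*$. For $0<g<g^*$ there is exactly one more, which has $m>0$ and is the global energy minimizer. The original proof follows a branch of solutions in $g$. It uses asymptotics of the profiles, nondegeneracy, bifurcation from a simple eigenvalue, a Pohozaev identity, and compactness of the solution set.

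More direct methods have since been applied to related systems. Alama, Bronsard & Mironescu [ABM] and Alama & Gao [AG] obtain uniqueness of two-component vortices in the plane from convexity in the squared amplitudes, in the manner of Brezis & Oswald [BO]. In their systems the potential is strictly convex in these variables and both components have positive limits at infinity. Neither property holds for (GL). Closest to our problem is the work of Ignat & Nguyen [IN], who prove the analogous dichotomy in a ball, in degree one, by a Hardy decomposition (see also [INSZ], [IR]). These arguments integrate an identity over the domain. To carry them over to (GL) one must dispose of boundary terms at $r=0$ and $r=\infty$, which contain $f'/f$ and $m'/m$. This calls for asymptotic estimates or an approximation argument in the energy space.

Our proof removes that step. We study the Brezis–Oswald boundary term $\Phi$ itself, as a function of $t=\log r$. For bounded solutions it satisfies

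$$\Phi^2\le K\dot\Phi\qquad\text{on all of }\mathbf R .$$

Every nonzero solution of this inequality blows up in finite time, forward or backward, so $\Phi\equiv0$. This one computation (Theorem 3.1) gives the uniqueness of the normal core, the uniqueness of the AF core, and the absence of AF cores for $g\ge g^*$. It remains only to produce a minimizer, which is easy once the energy is written as a sum of squares. We thus recover the full theorem, and extend it to bounded solutions with no hypothesis on the energy (Theorem 4.2).

The ingredients have known sources. The identity for $\dot\Phi$ is the pointwise form of the one used in [BO] and [AG]. The blow-up argument is a one-dimensional version of the Liouville principle of Berestycki, Caffarelli & Nirenberg [BCN]. The completed square in the energy appears as a lower bound in Section 6.3 of [ABG]. Our contribution is to combine them so that no asymptotic expansion, linearization or continuation is needed. No result of these papers is assumed. The nondegeneracy theorem of [ABG] and its results for finite $\kappa$ are separate statements, which we neither use nor reprove.

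The paper is arranged as follows. Section 2 introduces the energy and the admissible solutions. Section 3 contains the comparison theorem, and Section 4 the exact multiplicity theorem. In Section 5 we supply the construction of minimizers, and add a proof that the transition at $g^*$ is continuous.

## 2 Solutions of the high kappa system

### 2.1 Preliminaries

We fix $d\ne0$ and $g>0$. Functions are real valued and belong to $H^1_{loc}(0,\infty)$, so they are continuous for $r>0$. A *solution* is a $C^2$ solution on $(0,\infty)$. Integrals without limits are taken over $(0,\infty)$. We write $\Delta_r u=u''+u'/r$ and $L^p_r=L^p((0,\infty),r\,dr)$, and use the Hilbert spaces

$$H=\{u:\ u,u'\in L^2_r\},\qquad X=\{u\in H:\ u/r\in L^2_r\}.$$

We need two facts about linear equations $\Delta_r w=hw$ with $h$ continuous on $(0,\infty)$.

First, a nontrivial solution has only simple zeros. Hence a non-negative component of a solution of (GL) is either positive on $(0,\infty)$ or identically zero.

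Second, if $h$ is bounded, the solutions which are bounded near $r=0$ are exactly those of the Volterra equations

$$w(r)=c+\int_0^r \log(r/s)\,h(s)w(s)\,s\,ds,\qquad c\in\mathbf R. \tag{2.1}$$

Indeed, $w$ minus the integral has the form $c+c'\log r$, and boundedness forces $c'=0$. The kernel is bounded by $r\sup|h|$, so Picard iteration gives exactly one such solution for each $c$. It satisfies $w(0)=c$ and $w'(r)=O(r)$ as $r\to0$, and it vanishes identically if $c=0$.

### 2.2 Energy

Let

$$a(r)=\min\Big\{\frac{d^2}{r^2},\frac g2\Big\},\qquad b(r)=\frac{d^2}{r^2}-a(r)\ge0 .$$

Then $a\in L^2_r$, $g-a\ge g/2$, and $b\ge d^2/(2r^2)$ near $r=0$. For any pair $(f,m)$ we define $J(f,m)\in[0,\infty]$ by

$$J(f,m)=\int\Big\{(f')^2+(m')^2+bf^2+(g-a)m^2+\tfrac12(f^2+m^2-1+a)^2\Big\}\,r\,dr .$$

Expanding the last square, we find that the expression in braces equals

$$(f')^2+(m')^2+\frac{d^2}{r^2}f^2+gm^2+\tfrac12(1-f^2-m^2)^2-a+\tfrac12a^2 . \tag{2.2}$$

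In particular, the Euler–Lagrange system of $J$ is (GL).

**Theorem 2.1** *The functional $J$ has a finite minimum over all pairs $(f,m)$, and also over the pairs $(f,0)$. If $(f,m)$ is a minimizer for either problem, then so is $(|f|,|m|)$, and this pair is a solution of (GL) with values in $[0,1]^2$.*

The proof is by the direct method, and is given in Section 5.1.

**Lemma 2.2** *If $J(f,m)<\infty$ and $f\ge0$, then $f(r)\to0$ as $r\to0$, and $(f(r),m(r))\to(1,0)$ as $r\to\infty$.*

**Proof:** Near $r=0$ the function $|(f^2)'|\le r\,(f')^2+f^2/r$ is integrable with respect to $dr$. Hence $f^2$ has a limit at $0$, and the limit is zero because $f^2/r$ is integrable there.

As $R\to\infty$, the part of $J$ coming from $[R,R+1]$ tends to zero. So the oscillations of $f$ and $m$ on this interval are $o(1)$, and the interval contains a point at which both $m$ and $f^2+m^2-1+a$ are $o(1)$. Since $a\to0$, the limits at infinity follow. ♦

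Let $(\tilde f,0)$ be a non-negative minimizer for the second problem in Theorem 2.1. Then $0<\tilde f\le1$, $\tilde f(0)=0$ and $\tilde f(\infty)=1$. Theorem 3.1(a) will show that $\tilde f$ is the only bounded positive solution of the first equation of (GL) with $m=0$. It is therefore independent of $g$, and is the classical profile.

The energy of [ABG] is

$$\mathcal E_g(f,m)=\frac12\int\Big\{(f')^2+(m')^2+gm^2+\frac{d^2}{r^2}(f^2-\tilde f^2)+\tfrac12(1-f^2-m^2)^2\Big\}\,r\,dr,$$

considered on the affine space $Z=(\tilde f,0)+X\times H$. By (2.2),

$$2\,\mathcal E_g=J+C,\qquad C=\int\Big\{a-\tfrac12a^2-\frac{d^2}{r^2}\tilde f^2\Big\}\,r\,dr . \tag{2.3}$$

The integral $C$ converges absolutely. Near $0$ this follows from $J(\tilde f,0)<\infty$. For large $r$ the expression in braces is $a(1-\tilde f^2)-\frac12a^2$, and both $a$ and $1-\tilde f^2$ lie in $L^2_r$. Thus $\mathcal E_g$ is defined for every pair, with values in $(-\infty,\infty]$, and has the same minimizers as $J$.

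### 2.3 Admissible solutions

We use the class of solutions introduced in [ABG].

**Definition 2.3** A solution $(f,m)$ of (GL) is *admissible* if $\mathcal E_g(f,m)<\infty$, $f\ge0$, $m\ge0$, and $m'(0)=0$.

**Proposition 2.4** *An admissible solution is bounded, has $f>0$ on $(0,\infty)$, and belongs to $Z$. A non-negative minimizer for either problem in Theorem 2.1 is admissible.*

**Proof:** Let $(f,m)$ be admissible. Then $J(f,m)<\infty$ by (2.3), and $m$ is continuous at $0$. By Lemma 2.2 the pair is bounded and $f\not\equiv0$, so $f>0$. Finiteness of $J$ gives $m\in H$, hence $m^2\in L^2_r$, and then $1-f^2\in L^2_r$. Since $|1-f|\le|1-f^2|$, we have $1-f\in H$. Moreover $f/r$ is in $L^2_r$ near $0$. The last two statements also hold for $\tilde f$, so $f-\tilde f\in X$.

A non-negative minimizer is a bounded solution of finite energy, and (2.1) gives $m'(0)=0$. ♦

## 3 Comparison of bounded solutions

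The following theorem contains all the uniqueness and non-existence statements we need. It involves no boundary conditions and no energy.

**Theorem 3.1** *Let $(f_1,m_1)$ and $(f_2,m_2)$ be bounded solutions of (GL) with $f_1,f_2>0$, and set $V_i=1-f_i^2-m_i^2$. Assume one of the following:*

*(a) $m_1\equiv m_2\equiv0$;*

*(b) for $i=1,2$ we have $m_i=c_iw_i$, where $c_i\ge0$ is a constant and $w_i$ is a positive solution of $-\Delta_rw_i+gw_i=V_iw_i$ on $(0,\infty)$.*

*Then $(f_1,m_1)=(f_2,m_2)$.*

When $m_i>0$ we may take $w_i=m_i$ in (b). Allowing $c_i=0$ will let us compare an AF core with the normal core. The functions $w_i$ need not be bounded.

**Proof:** **Step 1:** An identity.

Let a dot denote differentiation with respect to $t=\log r\in\mathbf R$, so that $\ddot u=r^2\Delta_ru$. The logarithmic derivatives $p_i=\dot f_i/f_i$ and $q_i=\dot w_i/w_i$ satisfy

$$\dot p_i=d^2-r^2V_i-p_i^2,\qquad \dot q_i=gr^2-r^2V_i-q_i^2, \tag{3.1}$$

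and

$$(f_i^2)^{\displaystyle\cdot}=2p_if_i^2,\qquad (m_i^2)^{\displaystyle\cdot}=2q_im_i^2 .$$

In case (a), all terms containing $m_i$ or $q_i$ are to be omitted. Define

$$\Phi=(f_1^2-f_2^2)(p_1-p_2)+(m_1^2-m_2^2)(q_1-q_2).$$

The derivative of the first product is

$$
\begin{aligned}
&2(p_1f_1^2-p_2f_2^2)(p_1-p_2)-(f_1^2-f_2^2)\big[p_1^2-p_2^2+r^2(V_1-V_2)\big]\\
&\qquad=(f_1^2+f_2^2)(p_1-p_2)^2-r^2(f_1^2-f_2^2)(V_1-V_2).
\end{aligned}
$$

The second product gives the same expression with $m,q$ in place of $f,p$. Since $f_1^2-f_2^2+m_1^2-m_2^2=-(V_1-V_2)$, the sum is

$$\dot\Phi=(f_1^2+f_2^2)(p_1-p_2)^2+(m_1^2+m_2^2)(q_1-q_2)^2+r^2(V_1-V_2)^2 . \tag{3.2}$$

**Step 2:** $\Phi$ vanishes.

Let $K=\sup(f_1^2+f_2^2+m_1^2+m_2^2)<\infty$. By the Cauchy–Schwarz inequality and (3.2),

$$\Phi^2\le\Big[(f_1^2+f_2^2)|p_1-p_2|+(m_1^2+m_2^2)|q_1-q_2|\Big]^2\le K\dot\Phi .$$

Suppose $\Phi(t_0)>0$. Then $\Phi$ stays positive for $t\ge t_0$, and

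$$0<\frac1{\Phi(t)}\le\frac1{\Phi(t_0)}-\frac{t-t_0}{K},$$

which is impossible for large $t$. The function $-\Phi(-t)$ satisfies the same differential inequality, so negative values are excluded too. Hence $\Phi\equiv0$.

**Step 3:** Conclusion.

Every term in (3.2) must now vanish. From $p_1=p_2$ we get $f_1^2=\lambda f_2^2$ for a constant $\lambda$, and $V_1=V_2$ then gives

$$m_2^2-m_1^2=(\lambda-1)f_2^2 . \tag{3.3}$$

If $\lambda=1$ we are done. Otherwise $m_1^2+m_2^2>0$ everywhere, so we are in case (b), and (3.2) gives $q_1=q_2$. Taking the logarithmic derivative of (3.3), we obtain $q_2=p_2$. By (3.1) this means $d^2=gr^2$ for every $r$, which is absurd. ♦

## 4 Exact multiplicity

### 4.1 The threshold

For $w\in H$ set

$$Q_g(w)=\int\big\{(w')^2+gw^2-(1-\tilde f^2)w^2\big\}\,r\,dr,\qquad g^*=-\inf_{w\in H\setminus\{0\}}\frac{Q_0(w)}{\int w^2\,r\,dr}.$$

This is the number called $g^*_\infty$ in [ABG]. By definition, $Q_g\ge0$ on $H$ if and only if $g\ge g^*$.

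Clearly $g^*\le1$. To see that $g^*>0$, take $w=\exp(-r^\varepsilon)$. Then $\int(w')^2\,r\,dr=\varepsilon/4$, while

$$\int(1-\tilde f^2)w^2\,r\,dr\ge e^{-2}\int_0^1(1-\tilde f^2)\,r\,dr>0 .$$

So $Q_0(w)<0$ for small $\varepsilon>0$.

The next lemma is Jacobi's classical condition on conjugate points.

**Lemma 4.1** *If $g\ge g^*$, the equation $-\Delta_rw+gw=(1-\tilde f^2)w$ has a positive solution on $(0,\infty)$.*

**Proof:** Let $w$ be the solution (2.1) with $w(0)=1$, and suppose $w(R)=0$ for some $R>0$. Define $z\in H$ to be $w$ on $[0,R]$ and $0$ elsewhere. Choose $\varphi\in C_0^\infty((0,\infty))$ with $\varphi(R)=1$. Integration by parts on $[0,R]$ gives $Q_g(z)=0$ and

$$Q_g(z+s\varphi)=2sRw'(R)+s^2Q_g(\varphi).$$

Since $w'(R)\neq0$, this is negative for some $s$, contradicting $g\ge g^*$. ♦

### 4.2 Classification of solutions

Parts (i) and (ii) of the following theorem contain Theorem 4.5 of [ABG].

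**Theorem 4.2**

*(i) For $g\ge g^*$, the only admissible solution of (GL) is $(\tilde f,0)$. It is the unique global minimizer of $\mathcal E_g$ in $Z$.*

*(ii) For $0<g<g^*$, there is exactly one admissible solution besides $(\tilde f,0)$. It has $m>0$ on $[0,\infty)$. It is the global minimizer of $\mathcal E_g$ in $Z$, and the minimizer is unique up to the sign of $m$.*

*(iii) Every bounded solution with $f\ge0$, $f\not\equiv0$ and $m\ge0$ is one of these.*

**Proof:** Let $\mathcal S$ be the set of solutions described in (iii). By Proposition 2.4 it contains all admissible solutions. By Theorem 3.1(a), its only element with $m\equiv0$ is the admissible solution $(\tilde f,0)$. By Theorem 3.1(b) with $w_i=m_i$, it has at most one element with $m>0$.

Let $(f_g,m_g)$ be a non-negative minimizer of $J$ over all pairs. By Proposition 2.4 it is admissible and lies in $Z$. By (2.3) it minimizes $\mathcal E_g$.

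*Case $g\ge g^*$.* Suppose $(f,m)\in\mathcal S$ has $m>0$. Apply Theorem 3.1(b) to $(f,m)$ and $(\tilde f,0)$, taking $w_1=m$, $c_1=1$, $w_2$ from Lemma 4.1, and $c_2=0$. We obtain $m\equiv0$, a contradiction. Hence $\mathcal S=\{(\tilde f,0)\}$, and $(f_g,m_g)=(\tilde f,0)$.

*Case $0<g<g^*$.* Choose $w\in H$ with $Q_g(w)<0$. The Sobolev embedding gives $w\in L^4_r$, and by (2.2),

$$J(\tilde f,sw)-J(\tilde f,0)=s^2Q_g(w)+\frac{s^4}2\int w^4\,r\,dr<0$$

for small $s\ne0$. So $(f_g,m_g)\neq(\tilde f,0)$, and therefore $m_g>0$ on $(0,\infty)$. By (2.1), $m_g(0)>0$ as well. Hence $\mathcal S$ consists of exactly the two admissible solutions $(\tilde f,0)$ and $(f_g,m_g)$.

In both cases we have shown that the non-negative minimizer is unique. Any minimizer $(f,m)\in Z$ therefore has $(|f|,|m|)=(f_g,m_g)$, by Theorem 2.1. By continuity, $f=\pm f_g$ and $m=\pm m_g$. Since $f-\tilde f\in L^2_r$, we must have $f=f_g$. ♦

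## 5 Existence and continuity

### 5.1 Existence

**Proof of Theorem 2.1:** The argument is the same for both problems. The infimum is finite, as the pair $(\min\{r,1\},0)$ shows.

Replacing $(f,m)$ by $(\min\{|f|,1\},\min\{|m|,1\})$ increases no term of (2.2). For the quartic term, note that wherever a truncation occurs, $f^2+m^2$ decreases but remains at least $1$. At such points $d^2f^2/r^2+gm^2$ decreases strictly. Hence every minimizer has $|f|,|m|\le1$, and we may choose a minimizing sequence $(f_n,m_n)$ with values in $[0,1]^2$.

All terms of $J$ are non-negative, so $f_n'$ and $m_n'$ are bounded in $L^2_r$. Along a subsequence, $(f_n,m_n)$ converges locally uniformly on $(0,\infty)$, and the derivatives converge weakly in $L^2_r$. The limit is a minimizer, by weak lower semicontinuity for the first two terms of $J$ and Fatou's lemma for the other three.

If $(f,m)$ is a minimizer, so is $(|f|,|m|)$, because $J$ takes the same value there. Variations in $C_0^\infty((0,\infty))$ show that this pair solves (GL) weakly. (In the second problem the equation for $m$ holds trivially.) Being continuous, it is a classical solution. ♦

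### 5.2 Dependence on $g$

The proof of Theorem 4.2 is now complete. We close by deducing that the transition is of second order, as was found in [ABG].

**Proposition 5.1** *The map $g\mapsto(f_g,m_g)$ is continuous from $(0,\infty)$ to $Z$. In particular, $(f_g,m_g)\to(\tilde f,0)$ as $g\uparrow g^*$.*

**Proof:** Fix $g$, and with it $a$, $b$ and $J$. Let $g_n\to g$ and write $(f_n,m_n)=(f_{g_n},m_{g_n})$. This pair minimizes $J+(g_n-g)\int m^2\,r\,dr$. That functional lies between $(1-\varepsilon_n)J$ and $(1+\varepsilon_n)J$, where $\varepsilon_n=2|g_n-g|/g$. Thus $(f_n,m_n)$ is a minimizing sequence for $J$. By Section 5.1 and uniqueness, it converges locally uniformly to $(f_g,m_g)$.

The five functions whose squares make up $J(f_n,m_n)$ converge weakly in $L^2_r$. The sum of their squared norms converges to $J(f_g,m_g)$, so they converge strongly. Hence $m_n\to m_g$ in $H$. Also $(f_n-f_g)'$, $\sqrt b\,(f_n-f_g)$ and $f_n^2-f_g^2$ tend to zero in $L^2_r$. Since $b\ge d^2/(2r^2)$ near $0$ and $f_g\ge\frac12$ for large $r$, it follows that $f_n-f_g\to0$ in $X$. ♦
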